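\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\TL}{\textsc{Terrain-Like Recognition}}
\newcommand{\XE}{\textsc{X-Extension}}
\newcommand{\SSAT}{\textsc{Sided-3-SAT}}
\newcommand{\inw}{\lhd}

\title{Recognizing Terrain-Like Graphs Is \NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is terrain-like if its vertices can be ordered so that, whenever
$a\prec b\prec c\prec d$ and both $ac$ and $bd$ are edges, $ad$ is an edge too.
This condition, known as the X-property, holds in the visibility graph of every
terrain and is the basis of several algorithms for such graphs. A given order is
easy to check, but it has been open whether a suitable order can be found in
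polynomial time from the graph alone.

We settle this question: recognizing terrain-like graphs is \NP-complete, even
among $10$-colorable comparability graphs (Theorem~\ref{thm:main}). The proof
passes through an extension problem. We show that it is \NP-hard to decide
whether a partial order has a linear extension with the X-property
(Theorem~\ref{thm:extension}), and then that the prescribed partial order can be
dispensed with by tripling every vertex (Theorem~\ref{thm:triple}).

The number of vertices grows only linearly in both steps. Hence the Exponential
Time Hypothesis excludes a recognition algorithm with running time $2^{o(n)}$ on
$n$-vertex graphs (Theorem~\ref{thm:eth}).

Finally, the X-property is one of sixteen conditions that can be placed in this
way on two crossing edges. We prove \NP-completeness for six more of them
(Theorem~\ref{thm:others}).
\end{abstract}

\section{Introduction}

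A linear order $\prec$ of the vertices of a graph $G$ has the \emph{X-property} if
\[
a\prec b\prec c\prec d \ \text{ and }\ ac,\,bd\in E(G)
\quad\Longrightarrow\quad ad\in E(G).
\]
Graphs that admit such an order are called \emph{terrain-like}~\cite{AFKS,AFS}.
The name comes from geometry. Two vertices of an $x$-monotone polygonal chain see
each other if the segment between them runs above the chain, and the
left-to-right order of the resulting visibility graph has the X-property. The
property has been used in the study of visibility graphs since the
1990s~\cite{AEK}, and the class it defines has more recently been studied in its
own right~\cite{AFKS,AFS,DKMW,FR21,FR24}. To our knowledge, the complexity of
recognizing this class has remained open.

The question belongs to the study of graph classes defined by a forbidden ordered
pattern. Patterns on three vertices always lead to polynomial-time
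recognition~\cite{HMR}. Feuilloley and Habib~\cite{FH} surveyed the case of four
vertices and drew attention to its open recognition problems. That case is still
poorly understood; see \cite{DFFGNS,FHS} for recent work. The closest relatives
of the X-property lie on both sides of the line between easy and hard.
\begin{itemize}
\item If $ac$ and $bd$ may never both be edges, one obtains the outerplanar
graphs~\cite{BK}, which can be recognized in linear time.
\item If $ac$ and $bd$ force the inner edge $bc$ in place of the outer edge $ad$,
one obtains the max point-tolerance graphs~\cite{CCFHHHS}. Rusu~\cite{Rus} proved
that recognizing them is \NP-complete. This is the closest earlier result, but it
concerns a different class; the two classes are compared in~\cite{AFS}.
\item If nested edges are forbidden in place of crossing ones, one obtains the
graphs with a one-queue layout, whose recognition is \NP-complete~\cite{HR}.
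\end{itemize}

Terrain-like graphs are also useful algorithmically. Minimum dominating set has a
polynomial-time approximation scheme on them, with applications to
guarding~\cite{AFKS}. When an order with the X-property is supplied, shortest
paths can be found in output-sensitive time~\cite{FR21}. In the same setting one
can compute, in polynomial time, the clique number and a coloring whose number of
colors is bounded in terms of it~\cite{DKMW}, where the ordered graphs are called
\emph{capped}. To run these last algorithms on an unordered graph, one must first
find the order.

Our main result is that deciding whether such an order exists is \NP-complete,
even for $10$-colorable comparability graphs (Theorem~\ref{thm:main}). We first
prove hardness when the order must extend a given partial order whose
comparability graph is the input graph (Theorem~\ref{thm:extension}). We then
remove this side condition (Theorem~\ref{thm:triple}).

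Both reductions produce a linear number of vertices. Under the Exponential Time
Hypothesis (ETH) they therefore rule out running time $2^{o(n)}$
(Theorem~\ref{thm:eth}). A separate short reduction handles six further patterns
on two crossing edges (Theorem~\ref{thm:others}).

\smallskip\noindent
\emph{Origin of the method.}
We adapt the method with which Fernau, German, Mann, and Morawietz~\cite{FGMM}
proved lettericity \NP-complete. They exploit the fact that a vertex adjacent to
exactly one of two equally lettered vertices must lie between the two. This
allows them to store truth values in the internal order of two-element
\emph{pair classes} and to pass the values on through small gadgets. They do so
first in an extension problem, where part of the solution is prescribed, and then
enforce the prescribed part by a construction that replaces vertices with sets of
twins. We take over the pair classes, the use of distinguishing vertices, and the
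two-step plan.

The gadgets have to be different. Here there are no letters, and a distinguishing
vertex is confined by a common neighbor instead (Lemma~\ref{lem:dist}). This
yields implications where \cite{FGMM} has equalities. Our clause is a single
potential violation of the X-property, where theirs is a potential directed
cycle. Also, gadgets that cross force additional edges, and these edges must not
depend on the truth assignment. In the second step we select the middle one of
three twins, a device used for letterings in~\cite{AKLZ,Vat}.

\section{Preliminaries}

\subsection{General Notions}\label{sec:general}

All graphs and posets are finite, and all graphs are simple. We write $<$ for
strict partial orders and $\prec$ for strict linear orders. The
\emph{comparability graph} $G_P$ of a poset $P=(V,<)$ has vertex set $V$ and an
edge $uv$ whenever $u<v$ or $v<u$. The \emph{height} of $P$ is the largest number
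of elements in a chain, and it equals the chromatic number of $G_P$. A
\emph{linear extension} of $P$ is a linear order $\prec$ of $V$ such that $u<v$
implies $u\prec v$. The \emph{dual} of $P$ arises by reversing all relations, and
$P[W]$ is the subposet induced by $W\subseteq V$.

We reduce from a variant of \textsc{3-SAT} that we call \SSAT. Its variables are
divided into \emph{left} and \emph{right} variables. Each clause is a disjunction
of three literals, not necessarily distinct. The first two are on left variables
and the third is on a right variable. The variant is \NP-hard: given a
\textsc{3-SAT} instance, declare its variables to be left variables and replace
each clause $(\ell_1\vee\ell_2\vee\ell_3)$ by
\begin{equation}\label{eq:sided}
(\ell_1\vee\ell_2\vee w)\wedge(\ell_3\vee\ell_3\vee\neg w),
\end{equation}
where $w$ is a new right variable. Some value of $w$ satisfies \eqref{eq:sided}
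exactly when the original clause is true.

\subsection{Notation for the Recognition Problem}

Let $\prec$ be a linear order of $V(G)$. A \emph{violation} is a quadruple
$v_1\prec v_2\prec v_3\prec v_4$ with $v_1v_3,v_2v_4\in E(G)$ and
$v_1v_4\notin E(G)$. An order without violations is an \emph{X-order}. The
reverse of an X-order is again an X-order, and an X-order of $G$ restricts to an
X-order of every induced subgraph. \TL{} asks whether a given graph has an
X-order.

\subsection{X-Extension}

An \emph{X-extension} of a poset $P$ is a linear extension of $P$ that is an
X-order of $G_P$. The problem \XE{} asks whether a given poset has one. It is the
recognition problem for $G_P$ with the direction of every edge prescribed. If $P$
has an X-extension, then so do its dual and its induced subposets.

\subsection{Distinguishers}

A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one
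of them. The next lemma confines a distinguisher $y'$ of $x$ and $x'$ to the
interval between $x'$ and a common neighbor $y$. It plays the role of
\cite[Lemma~1]{FGMM}.

\begin{lemma}\label{lem:dist}
Let $\prec$ be an X-extension of a poset. Suppose that $x<y$, $x'<y$, and
$x'<y'$, and that $x$ and $y'$ are incomparable. If $x\prec x'$, then
$y'\prec y$.
\end{lemma}

\begin{proof}
We have $y\neq y'$, since $x$ is comparable to $y$ but not to $y'$. If
$y\prec y'$, then $x\prec x'\prec y\prec y'$ is a violation.
\end{proof}

\section{Reduction from \SSAT{} to \XE}\label{sec:first}

\begin{theorem}\label{thm:extension}
Given an instance $I$ of \SSAT{} with $n$ variables and $m$ clauses, one can
construct in polynomial time a poset $P_I$ of height at most $10$ with at most
$3n+19m$ elements, such that $I$ is satisfiable if and only if $P_I$ has an
X-extension. In particular, \XE{} is \NP-hard.
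\end{theorem}

We describe the elements of $P_I$, then the gadgets that connect them, and then
the partial order itself. Correctness is proved in Section~\ref{sec:correct}.

\subsection{Layers and Pair Classes}

An \emph{occurrence} is a pair $o=(C,p)$ of a clause $C$ and a position
$p\in\{1,2,3\}$. Under a truth assignment, $o$ is \emph{true} or \emph{false}
according to the value of the $p$th literal of $C$. We delete variables that do
not occur. For each remaining variable $z$ we fix an enumeration
$o_1,\dots,o_k$ of its occurrences; the dependence on $z$ is left implicit. Put
$\sigma(z)=-1$ if $z$ is a left variable and $\sigma(z)=1$ if it is a right
variable.

The elements of $P_I$ are arranged in nine \emph{layers} $V_{-4},\dots,V_4$. For
each variable $z$, each occurrence $o$ of $z$, and each clause $C$, we create the
following pairwise disjoint sets, called \emph{cells}:
\[
\begin{array}{l|c}
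\text{cell} & \text{layer}\\ \hline
U_z=\{u_z^0,u_z^1\} & V_{4\sigma(z)}\\
F_z=\{f_z^0,f_z^1,\dots,f_z^k\} & V_{3\sigma(z)}\\
Q_o=\{q_o^0,q_o^1\} & V_{2\sigma(z)}\\
R_o=\{r_o^0,r_o^1\} & V_{\sigma(z)}\\
M_C=\{a_C,b_C,c_C,d_C\} & V_0
\end{array}
\]
The cells $U_z$, $Q_o$, and $R_o$ are our pair classes. The order within $U_z$
will encode the value of $z$. The orders within $Q_o$ and $R_o$ will carry the
value of $o$ toward the clauses in the middle layer. For $i\ge1$ the element
$f_z^i$ represents $o_i$, while $f_z^0$ serves as a reference point.

\subsection{The Gadgets}

A \emph{gadget} is a bipartite graph whose two sides lie in consecutive layers.
The side farther from $V_0$ is its \emph{outer side}, and the other is its
\emph{inner side}. A gadget is a \emph{left} or \emph{right} gadget according to
whether its outer side lies in a layer of negative or positive index. While
discussing a gadget, we write $N(\cdot)$ for neighborhoods within that gadget.

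\smallskip\noindent\textbf{Variable Gadget.}
For each variable $z$, take outer side $U_z$ and inner side $F_z$. For
$\beta\in\{0,1\}$, the vertex $u_z^\beta$ is adjacent to $f_z^0$ and to exactly
those $f_z^i$, $i\ge1$, for which $o_i$ is true when $z$ has the value $\beta$.

\smallskip\noindent\textbf{Fan-Out Gadget.}
For each variable $z$, take outer side $F_z$ and inner side
$Q_{o_1}\cup\dots\cup Q_{o_k}$, with
\[
N(q_{o_i}^0)=\{f_z^0,\dots,f_z^{i-1}\},\qquad
N(q_{o_i}^1)=\{f_z^0,\dots,f_z^{i}\}.
\]

\smallskip\noindent\textbf{Implication Gadget.}
For each occurrence $o$, take outer side $Q_o$ and inner side $R_o$. The edges are
$q_o^0r_o^1$, $q_o^1r_o^0$, and $q_o^1r_o^1$, so that only $q_o^0r_o^0$ is missing.

\smallskip\noindent\textbf{Clause Gadgets.}
Each clause $C$ has two gadgets with inner side $M_C$. The left one has outer side
$R_{(C,1)}\cup R_{(C,2)}$, and the right one has outer side $R_{(C,3)}$. Their
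edges are given in the following table, in which we drop the subscript $C$. The
table also defines, for each position $p$, a \emph{demand} on the order of $M_C$
and a particular order $\pi_p$ of $M_C$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|l|c}
p & N(r_{(C,p)}^0) & N(r_{(C,p)}^1) & \text{demand } p & \pi_p\\ \hline
1 & \{b,c,d\} & \{a,b,c,d\} & a \text{ precedes } b,c,d & b\,a\,c\,d\\
2 & \{c,d\}   & \{b,c,d\}   & b \text{ precedes } c,d   & a\,c\,b\,d\\
3 & \{a,b,c\} & \{a,b,c,d\} & d \text{ follows } a,b,c  & a\,b\,d\,c
\end{array}
\end{equation}
Three facts can be read off the table. The order $\pi_p$ meets both demands other
than demand $p$. It places $a$ before $c$ and $b$ before $d$. The pairs $\{a,c\}$
and $\{b,d\}$ do not alternate in it.

\subsection{The Poset}

For any two consecutive layers, the gadgets between them partition each of the
two layers. Fix a \emph{base order} of all elements with these properties:
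\begin{enumerate}
\item[(B1)] The layers appear one after another in the order $V_{-4},\dots,V_4$.
\item[(B2)] Every cell and every side of a gadget is an interval.
\item[(B3)] For a left variable, $Q_{o_1},\dots,Q_{o_k}$ appear in this order.
For a right variable, they appear in the opposite order. For every clause $C$,
the cell $R_{(C,1)}$ precedes $R_{(C,2)}$.
\end{enumerate}
Such an order is obtained by grouping the cells of $V_{-1},V_0,V_1$ by clause,
grouping those of the other layers by variable, and arranging each group as in
(B3).

We set $x<y$ in $P_I$ in exactly the following cases:
\begin{enumerate}
\item[(P1)] $x\in V_i$ and $y\in V_j$ with $j\ge i+2$.
\item[(P2)] $x\in V_i$ and $y\in V_{i+1}$, and $xy$ is an edge of a gadget.
\item[(P3)] $x\in V_i$ and $y\in V_{i+1}$ belong to different gadgets
$\Gamma\ni x$ and $\Gamma'\ni y$ between these two layers, and in the base order
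$\Gamma$ precedes $\Gamma'$ both in $V_i$ and in $V_{i+1}$.
\item[(P4)] $(x,y)=(a_C,c_C)$ or $(x,y)=(b_C,d_C)$ for some clause $C$.
\end{enumerate}
Rule (P3) allows gadgets to cross. It is the dominance relation familiar from
two-directional orthogonal ray graphs~\cite{STU}. It never applies to two vertices
of one gadget. Thus two vertices on opposite sides of a gadget are comparable if
and only if they are adjacent in that gadget.

By \eqref{eq:table} and (P3), the following holds for every clause $C$:
\begin{equation}\label{eq:star}
\begin{aligned}
&\text{if $x\in V_{-1}$ is comparable to some element of $M_C$, then
$x<c_C$ and $x<d_C$;}\\
&\text{if $x\in V_{1}$ is comparable to some element of $M_C$, then
$a_C<x$ and $b_C<x$.}
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Well-definedness.}
The relation $<$ is irreflexive and never decreases the layer index. To see that
it is transitive, let $x<y<w$. If both steps change the layer, then $x<w$ by (P1).
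The two steps cannot both come from (P4). If only the second does, then
$w\in\{c_C,d_C\}$ for the clause $C$ with $y\in M_C$, and $x<w$ follows from (P1)
or \eqref{eq:star}. The case in which only the first step comes from (P4) is
symmetric. Hence $P_I$ is a poset.

A chain has at most two elements in $V_0$ and at most one in every other layer, so
the height is at most $10$. We have created three elements per variable (namely
$u_z^0,u_z^1,f_z^0$), five per occurrence, and four per clause, for a total of at
most $3n+19m$. The construction takes polynomial time.

\subsection{Correctness}\label{sec:correct}

To treat left and right gadgets together, we read a linear order from the outside
toward the middle. Given $\prec$, the \emph{inward order} $\inw$ of a left gadget
is $\prec$, and that of a right gadget is the reverse of $\prec$. On any layer
other than $V_0$, all gadgets that meet the layer have the same inward order.

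\smallskip\noindent\textbf{Forward Direction.}
Let $t$ be an assignment that satisfies $I$. We obtain $\prec$ from the base order
by rearranging each cell within its own interval, as follows.
\begin{itemize}
\item In $U_z$, let $u_z^{t(z)}\inw u_z^{1-t(z)}$.
\item In the inward order of $F_z$, first list the $f_z^i$ with $o_i$ false, then
$f_z^0$, and then the $f_z^i$ with $o_i$ true, by increasing $i$.
\item If $o$ is false, let $q_o^0\inw q_o^1$ and $r_o^0\inw r_o^1$. If $o$ is
true, let $q_o^1\inw q_o^0$ and $r_o^1\inw r_o^0$.
\item For each clause $C$, pick a position $p$ such that $(C,p)$ is true, and let
$\prec$ agree with $\pi_p$ on $M_C$.
\end{itemize}
Then $\prec$ is a linear extension of $P_I$, every side of a gadget occupies the
same interval as in the base order, and the demand of every false occurrence is
met.

Suppose that $v_1\prec v_2\prec v_3\prec v_4$ is a violation. By (P1), its four
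vertices lie in one layer or in two consecutive layers. The next lemma localizes
it further.

\begin{lemma}\label{lem:local}
There is a gadget that has $v_1,v_2$ on one side and $v_3,v_4$ on the other.
\end{lemma}

\begin{proof}
First suppose that the edge $v_2v_4$ lies within one layer. Then it comes from
(P4) for some clause $C$, so $v_4\in\{c_C,d_C\}$. Since $M_C$ is an interval,
$v_3\in M_C$. If $v_1\in V_0$, then $v_1\in M_C$ as well, because $v_1$ is
adjacent to $v_3$. The pairs $\{a_C,c_C\}$ and $\{b_C,d_C\}$ would then alternate,
which happens in no $\pi_p$. If $v_1\in V_{-1}$, then $v_1<v_4$ by
\eqref{eq:star}, and the quadruple is no violation. So $v_2v_4$ does not lie
within one layer. By the symmetric argument, which uses the second line of
\eqref{eq:star}, neither does $v_1v_3$.

It follows that $v_1,v_2\in V_i$ and $v_3,v_4\in V_{i+1}$ for some $i$. Among the
gadgets between these layers, let $\Gamma_j$ be the one containing $v_j$. Let
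$\lambda_j$ be its rank when these gadgets are sorted by their sides in $V_i$, and
let $\mu_j$ be its rank when they are sorted by their sides in $V_{i+1}$. The
order of the four vertices gives $\lambda_1\le\lambda_2$ and $\mu_3\le\mu_4$. By
(P2) and (P3), the relation $v_2<v_4$ gives $\lambda_2\le\lambda_4$, and
$v_1<v_3$ gives $\mu_1\le\mu_3$. Therefore
\begin{equation}\label{eq:ranks}
\lambda_1\le\lambda_2\le\lambda_4
\qquad\text{and}\qquad
\mu_1\le\mu_3\le\mu_4 .
\end{equation}
If $\Gamma_1\ne\Gamma_4$, then $\Gamma_1$ precedes $\Gamma_4$ in both layers and
(P3) yields $v_1<v_4$, a contradiction. So $\Gamma_1=\Gamma_4$. Equality then
holds throughout \eqref{eq:ranks}, and all four gadgets coincide.
\end{proof}

Write $(x,x',y,y')$ for $(v_1,v_2,v_3,v_4)$ if the gadget of
Lemma~\ref{lem:local} is a left gadget, and for $(v_4,v_3,v_2,v_1)$ otherwise. In
both cases $x,x'$ lie on the outer side, $y,y'$ lie on the inner side, and
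\begin{equation}\label{eq:bad}
x\inw x',\qquad y\inw y',\qquad y\in N(x),\qquad y'\in N(x')\setminus N(x).
\end{equation}
We show that \eqref{eq:bad} is impossible in each type of gadget.
\begin{enumerate}
\item In a variable gadget, $x=u_z^{t(z)}$. So $y'$ represents a false
occurrence, while $y$ is $f_z^0$ or represents a true occurrence. Our order of
$F_z$ then has $y'\inw y$.

\item In a fan-out gadget, let $y\in Q_{o_i}$ and $y'\in Q_{o_j}$. By (B3) we have
$i\le j$. If $i<j$, then $N(y)\subseteq N(y')$, although
$x\in N(y)\setminus N(y')$. Hence $i=j$, and necessarily $y=q_{o_i}^1$,
$y'=q_{o_i}^0$, and $x=f_z^i$. As $y\inw y'$, the occurrence $o_i$ is true. Then
each of $f_z^0,\dots,f_z^{i-1}$ comes before $f_z^i$ in the inward order. The
neighbor $x'$ of $y'$ is one of these vertices, so $x'\inw x$.

\item In an implication gadget, the missing edge identifies $x=q_o^0$ and
$y'=r_o^0$. Then \eqref{eq:bad} says that $q_o^0\inw q_o^1$ and
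$r_o^1\inw r_o^0$, so $o$ would be both false and true.

\item In a clause gadget, we cannot have $x\in R_{(C,1)}$ and $x'\in R_{(C,2)}$,
because then $N(x')\subseteq N(x)$. The opposite placement is excluded by (B3).
So $x$ and $x'$ lie in the same pair class $R_o$, with $x=r_o^0$ and $x'=r_o^1$.
As $x\inw x'$, the occurrence $o$ is false, and its demand is met. By
\eqref{eq:table}, this demand says that the unique element of
$N(x')\setminus N(x)$ comes before all of $N(x)$ in the inward order of the
gadget. Thus $y'\inw y$.
\end{enumerate}
Each case contradicts \eqref{eq:bad}. Hence $\prec$ is an X-extension of $P_I$.

\smallskip\noindent\textbf{Backward Direction.}
Let $\prec$ be any X-extension of $P_I$. We do not assume that it keeps layers or
cells together. Consider outer vertices $x,x'$ and inner vertices $y,y'$ of one
gadget such that $xy$, $x'y$, and $x'y'$ are edges and $xy'$ is not. Then
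\begin{equation}\label{eq:rule}
x\inw x'\quad\Longrightarrow\quad y'\inw y .
\end{equation}
For a left gadget this is Lemma~\ref{lem:dist}. For a right gadget it is the same
lemma, applied to the dual of $P_I$ and the reverse of $\prec$.

Define an assignment $t$ by requiring $u_z^{t(z)}\inw u_z^{1-t(z)}$ for every
variable $z$. Let $o=o_i$ be an occurrence of $z$ that is false under $t$. We
apply \eqref{eq:rule} three times, each conclusion serving as the next premise:
\[
\begin{array}{l|cccc|l}
\text{gadget} & x & x' & y & y' & \text{conclusion}\\ \hline
\text{variable}    & u_z^{t(z)} & u_z^{1-t(z)} & f_z^0 & f_z^i & f_z^i\inw f_z^0\\
\text{fan-out}     & f_z^i & f_z^0 & q_o^1 & q_o^0 & q_o^0\inw q_o^1\\
\text{implication} & q_o^0 & q_o^1 & r_o^1 & r_o^0 & r_o^0\inw r_o^1
\end{array}
\]
Thus $r_o^0\inw r_o^1$ for every false occurrence $o$.

Suppose that all three occurrences in some clause $C$ are false. For $p=1,2,3$,
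apply \eqref{eq:rule} with $x=r_{(C,p)}^0$ and $x'=r_{(C,p)}^1$, taking $(y',y)$
to be $(a_C,b_C)$, $(b_C,c_C)$, and $(d_C,c_C)$, respectively. The first two
applications are in the left clause gadget and the third is in the right one, so
they give
\[
a_C\prec b_C\prec c_C\prec d_C .
\]
By (P4), $a_Cc_C$ and $b_Cd_C$ are edges of $G_{P_I}$ and $a_Cd_C$ is not. This is
a violation, a contradiction. Hence $t$ satisfies $I$, and
Theorem~\ref{thm:extension} is proved.

\section{Reduction from \XE{} to \TL}\label{sec:second}

\begin{theorem}\label{thm:triple}
Given a poset $P$ with $N$ elements, one can construct in polynomial time a graph
$H$ with $3N$ vertices such that $P$ has an X-extension if and only if $H$ is
terrain-like. Moreover, $H$ is the comparability graph of a poset of the same
height as $P$.
\end{theorem}

\subsection{The Graph $H$}

Let $P^*$ arise from $P$ by replacing every element with an antichain of three
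\emph{copies}, where a copy of $u$ is below a copy of $v$ exactly when $u<v$ in
$P$. Set $H=G_{P^*}$. The posets $P$ and $P^*$ have the same height, so only the
equivalence in Theorem~\ref{thm:triple} needs a proof.

\subsection{Independence of the Orientation}

We will see that every X-order of $H$ induces a transitive orientation of $G_P$.
That orientation need not be $P$, so we first show that the choice of orientation
does not matter.

A nonempty set $M$ of elements of a poset is \emph{autonomous} if each element
outside $M$ is below all of $M$, above all of $M$, or incomparable to all of $M$.

\begin{lemma}\label{lem:subst}
Let $M$ be autonomous in $P=(V,<)$, and let $w\in M$. If both $P[M]$ and
$P[(V\setminus M)\cup\{w\}]$ have X-extensions, then so does $P$.
\end{lemma}

\begin{proof}
In an X-extension of $P[(V\setminus M)\cup\{w\}]$, replace $w$ by an X-extension
of $P[M]$. The result is a linear extension $\prec$ of $P$ in which $M$ is an
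interval. Let $v_1\prec v_2\prec v_3\prec v_4$ with $v_1<v_3$ and $v_2<v_4$. We
must show that $v_1<v_4$.

If $M$ contains all four elements, or at most one of them, this follows from one
of the two given X-extensions. Three cases remain. If $v_1,v_2\in M$ and
$v_4\notin M$, then $v_2<v_4$ implies $v_1<v_4$. If $v_3,v_4\in M$ and
$v_1\notin M$, then $v_1<v_3$ implies $v_1<v_4$. If exactly $v_2$ and $v_3$ lie
in $M$, then $v_1<v_3$ implies $v_1<v_2$, and so $v_1<v_2<v_4$.
\end{proof}

We use the following classical consequence of Gallai's decomposition theory.

\begin{theorem}[Gallai~\cite{Gal}; Dreesen, Poguntke, and Winkler~\cite{DPW}]
\label{thm:gallai}
If two finite posets on the same ground set have the same comparability graph,
then one can be transformed into the other by finitely many steps, each of which
reverses all relations inside an autonomous set of the current poset.
\end{theorem}

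\begin{corollary}\label{cor:invariant}
If $G_P=G_{P'}$ and $P'$ has an X-extension, then so does $P$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:gallai} and induction, we may assume that $P$ arises from $P'$
by reversing the relations inside one autonomous set $M$. This set is autonomous
in $P$ as well. Let $V$ be the ground set and $w\in M$. Then $P[M]$ is the dual of
$P'[M]$, and $P$ agrees with $P'$ on $(V\setminus M)\cup\{w\}$. Both subposets of
$P$ therefore have X-extensions, and Lemma~\ref{lem:subst} applies.
\end{proof}

\subsection{Correctness}

\noindent\textbf{Forward Direction.}
Suppose that $P$ has an X-extension. Replace its elements by antichains one at a
time. Each new antichain is autonomous, and every order of it is an X-extension.
By Lemma~\ref{lem:subst}, the poset $P^*$ has an X-extension, which is an X-order
of $H$.

\smallskip\noindent\textbf{Backward Direction.}
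Let $\prec$ be an X-order of $H$. Name the copies of each element $v$ so that
$v^1\prec v^2\prec v^3$.

\begin{lemma}\label{lem:middle}
If $uv\in E(G_P)$ and $u^2\prec v^2$, then $u^2\prec v^1$ and $u^3\prec v^2$.
\end{lemma}

\begin{proof}
Two copies of $u$ cannot both lie between two copies of $v$. Indeed, if
$v^i\prec u^j\prec u^{j'}\prec v^{i'}$, then $v^iu^{j'}$ and $u^jv^{i'}$ are edges
while $v^iv^{i'}$ is not, which is a violation. The same holds with $u$ and $v$
exchanged.

Suppose that $v^1\prec u^2$. Then $u^2$ lies between $v^1$ and $v^3$, so neither
$u^1$ nor $u^3$ does. This means that $u^1\prec v^1\prec v^3\prec u^3$, which we
have just excluded. Hence $u^2\prec v^1$. The second assertion follows by
reversing $\prec$ and exchanging $u$ and $v$.
\end{proof}

Write $u<'v$ if $uv\in E(G_P)$ and $u^2\prec v^2$. Suppose that $u<'v<'w$.
Lemma~\ref{lem:middle}, applied to $uv$ and to $vw$, gives
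\[
u^2\prec v^1\prec v^3\prec w^2 .
\]
Since $u^2v^3$ and $v^1w^2$ are edges of $H$, the X-property forces the edge
$u^2w^2$. Thus $u<'w$, and $<'$ defines a poset $P'$ with $G_{P'}=G_P$.

The middle copies induce a copy of $G_P$ in $H$, and their order is an X-extension
of $P'$. By Corollary~\ref{cor:invariant}, $P$ has an X-extension. This proves
Theorem~\ref{thm:triple}.

\section{Complexity Results for Terrain-Like Graphs and Other Patterns}

\subsection{Terrain-Like Graphs}

\begin{theorem}\label{thm:main}
\TL{} is \NP-complete, even for $10$-colorable comparability graphs.
\end{theorem}

\begin{proof}
An order is a certificate that can be verified by inspecting all quadruples, so
the problem is in \NP. For hardness, apply Theorem~\ref{thm:extension} and then
Theorem~\ref{thm:triple}. The resulting graph is the comparability graph of a
poset of height at most $10$, and it is terrain-like exactly when the given
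instance of \SSAT{} is satisfiable.
\end{proof}

\begin{theorem}[ETH Lower Bound]\label{thm:eth}
If the ETH holds, then no deterministic algorithm solves \TL{} on $n$-vertex
graphs in time $2^{o(n)}$, even for $10$-colorable comparability graphs.
\end{theorem}

\begin{proof}
By the Sparsification Lemma~\cite{IPZ}, the ETH implies that \textsc{3-SAT} with
$n_0$ variables and $m_0$ clauses cannot be solved in time $2^{o(n_0+m_0)}$.
Replacement~\eqref{eq:sided} produces $n_0+m_0$ variables and $2m_0$ clauses. The
graph in the proof of Theorem~\ref{thm:main} therefore has at most
\[
3\bigl(3(n_0+m_0)+38m_0\bigr)=9n_0+123m_0
\]
vertices. An algorithm with running time $2^{o(n)}$ would contradict the bound for
\textsc{3-SAT}.
\end{proof}

\subsection{Other Patterns on Two Crossing Edges}

Let $S\subseteq\{12,23,34,14\}$. Call a linear order of $V(G)$ an
\emph{$S$-order} if, whenever $v_1\prec v_2\prec v_3\prec v_4$ and
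$v_1v_3,v_2v_4\in E(G)$, we have $v_iv_j\in E(G)$ for at least one $ij\in S$. Let
$\mathcal C_S$ be the class of graphs that have an $S$-order. Then
$\mathcal C_\emptyset$, $\mathcal C_{\{23\}}$, and $\mathcal C_{\{14\}}$ are the
outerplanar, max point-tolerance, and terrain-like graphs, respectively.
Feuilloley and Habib~\cite{FH} use patterns of this form to classify grounded
intersection graphs.

For the larger sets $S$ a direct reduction suffices. As in \cite{FGMM}, the
required order is assembled from topological orders of two acyclic digraphs. The
converse direction uses the standard planarity argument for curves in a disk.

\begin{theorem}\label{thm:others}
If $S$ contains $\{12,23\}$ or $\{23,34\}$, then recognizing $\mathcal C_S$ is
\NP-complete.
\end{theorem}

\begin{proof}
Membership in \NP{} is clear. Reversing the order exchanges $12$ and $34$, so we
may assume that $\{12,23\}\subseteq S$. It is \NP-complete to decide whether the
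vertices of a loopless digraph $D$ can be partitioned into two sets that induce
acyclic subdigraphs~\cite{BFJKM}.

Given $D$, construct a graph $G$ whose vertices are those of $D$, two vertices $s$
and $s'$, and two \emph{connectors} $g_e$ and $g'_e$ for every arc $e$. For
$e=(u,v)$, join $g_e$ to $s$ and $u$, and join $g'_e$ to $s'$ and $v$. Also join
any two connectors that belong to different arcs. There are no other edges. We
show that $G\in\mathcal C_S$ if and only if $D$ has the desired partition.

Suppose that $W_1,W_2$ is such a partition. List the vertices of $G$ as follows:
\begin{enumerate}
\item all connectors $g'_e$, and then $s'$;
\item $W_1$ in reverse topological order, with each $u\in W_1$ directly preceded
by the connectors $g_e$ of the arcs with tail $u$;
\item the remaining connectors $g_e$, and then $s$;
\item $W_2$ in topological order.
\end{enumerate}
Assume that $v_1\prec v_2\prec v_3\prec v_4$, where $v_1v_3$ and $v_2v_4$ are
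edges and $v_1v_2$ and $v_2v_3$ are not. Only connectors have later neighbors, so
$v_1$ and $v_2$ are nonadjacent connectors. Thus $v_1=g'_e$ and $v_2=g_e$ for some
arc $e=(u,v)$. The vertex $v_3$ is adjacent to $g'_e$ but not to $g_e$, and it
comes after $g_e$. Hence $v_3=v$.

If $u\in W_1$, then the last neighbor of $g_e$ is $s$, so $g_e\prec v\prec s$.
This puts $v$ in $W_1$ after $u$, contrary to the reverse topological order. If
$u\in W_2$, then the last neighbor of $g_e$ is $u$, so $g_e\prec v\prec u$. This
puts $v$ in $W_2$ before $u$, contrary to the topological order. The list is
therefore a $\{12,23\}$-order, and hence an $S$-order.

Conversely, take an $S$-order of $G$. Place the vertices on a circle in this order
and draw the edges as chords. For an arc $e=(u,v)$, the paths $s\,g_e\,u$ and
$s'g'_e\,v$ are vertex-disjoint, and no edge of $G$ joins one to the other. By the
definition of an $S$-order, no chord of one path crosses a chord of the other. The
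two paths are thus disjoint curves in the disk, so their pairs of ends $\{s,u\}$
and $\{s',v\}$ do not alternate on the circle.

The points $s$ and $s'$ cut the circle into two open pieces, which partition
$V(D)$. If $u$ and $v$ lie on the same piece, then a walk along that piece from
$s$ to $s'$ meets $u$ before $v$, since otherwise the ends would alternate. So
each piece carries a topological order of its vertices, and both parts are
acyclic.
\end{proof}

\section{Conclusions}

We have shown that recognizing terrain-like graphs is \NP-complete. Unless
$\textsf{P}=\NP$, the order used by the algorithms of \cite{DKMW,FR21} therefore
cannot be computed from the graph in polynomial time.

Our hard instances are perfect graphs of clique number at most $10$, and we have
not tried to minimize this constant. The reduction relies on elements that have
both lower and upper neighbors, so it leaves the bipartite case open. It also
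leaves open the recognition of unordered persistent graphs, the subclass that is
closer to actual terrain visibility graphs~\cite{AEK}.

Trying all orders takes $2^{O(n\log n)}$ time. An algorithm with running time
$2^{O(n)}$ would match Theorem~\ref{thm:eth}, and we do not know whether one
exists.

Finally, among the sixteen sets $S$, the empty set gives a polynomial-time
recognition problem. Eight others give \NP-complete problems, by \cite{Rus} and
Theorems~\ref{thm:main} and~\ref{thm:others}. Up to reversal, the cases not
covered are $\{12\}$, $\{12,34\}$, $\{12,14\}$, $\{23,14\}$, and $\{12,34,14\}$.

\end{document}
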